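\documentclass[11pt]{article}
\usepackage[margin=0.88in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{nosep,leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\title{\bfseries Phase Tags Are Optimal:\\ The Exact Error of Realification on Every Quantum Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

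\begin{document}
\maketitle

\begin{abstract}
A complex $n$-party quantum program can be compiled into a real one by giving each party a two-level phase tag. The tags must be prepared in an $n$-party entangled code, even when the original program uses only two-party sources. We remove this assumption and determine the price. For any connected network of independent sources, let $\alpha$ be the supremum of the weight that a real preparation on the network can place on the phase code. We give a compiler that preserves the sources as well as the parties, and we prove that the optimal worst-case total-variation error of real simulation is exactly $1-\alpha$. The lower bound holds against all real strategies, with arbitrary finite dimensions and shared randomness. We show that $2^{1-\tau}\le\alpha\le2^{1-\tau^*}$, where $\tau$ and $\tau^*$ are the integer and fractional numbers of sources needed to cover the parties. Exact realification of all programs is therefore possible if and only if one source reaches every party. The optimal error is $1/2$ for entanglement swapping and $1-2^{1-m}$ for a star with $m$ sources. The extremal programs use only singlets and Pauli measurements. They also show that one extra rebit at every party is necessary, answering a question of German and Newton.
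\end{abstract}

\section{Introduction and main results}

Real amplitudes can reproduce complex ones if the scalar $i$ is replaced by the real matrix $J=XZ$ acting on an auxiliary two-level real system, or rebit. McKague, Mosca and Gisin distributed this system among separated parties \cite{MMG}. German and Newton organized that construction as a compiler: a command $A=A_R+iA_I$ of party $j$ becomes
\begin{equation}\label{eq:rule}
 \widehat A=A_R\otimes I+A_I\otimes J_j ,
\end{equation}
where $J_j$ acts on the party's own phase tag \cite{GN}. Their main theorem states that output probabilities and ownership of commands are preserved, provided that the $n$ tags start in a two-dimensional entangled code $P_n$. They ask whether one tag per party is necessary.

Preparing $P_n$ is a substantial requirement. Many distributed programs draw their entanglement from independent sources, each reaching a few parties. Renou et al.\ showed that on one such network some complex programs have no real simulation \cite{Renou}. Later work enlarged the separation on stars and found sharp bounds for binary correlation tests \cite{Sarkar,Batle}. Here we ask for the best possible real simulation of all programs on an arbitrary network.

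\paragraph{Two kinds of locality.}
A translation may be required to be
\begin{enumerate}[label=(\roman*)]
\item \emph{party preserving}: each command stays with its owner;
\item \emph{source preserving}: in addition, entanglement is supplied only by the sources of the original network.
\end{enumerate}
The compiler of \cite{GN} has the first property. We construct one with the second and prove that no real simulation has a smaller worst-case error.

\paragraph{Main theorem.}
For a network $\cN$, let $\varepsilon(\cN)$ be the worst-case total-variation error of the best real simulation on $\cN$ of a complex program on $\cN$. Let $\alpha(\cN)$ be the supremum of the weight on $P_n$ of tags prepared from real sources on $\cN$. Precise definitions are in Sections~\ref{sec:model} and~\ref{sec:code}. Let $\tau(\cN)$ be the least number of sources that together reach all parties, and let
\begin{equation}\label{eq:taustar}
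 \tau^*(\cN)=\max\Bigl\{\sum_jw_j:\ w_j\ge0,\ \ \sum_{j\in s}w_j\le1\text{ for every source }s\Bigr\}.
\end{equation}
By linear-programming duality, $\tau^*$ is the fractional relaxation of $\tau$.

\begin{theorem}[Optimal realification]\label{thm:main}
Let $\cN$ be a connected network on $n\ge2$ parties.
\begin{enumerate}[label=(\alph*)]
\item Given a tag state on $\cN$ with weight $f$ on $P_n$, every complex program on $\cN$ with behavior $p$ compiles, command by command, into a real program on $\cN$ with behavior $\widehat p\ge fp$ entrywise.
\item For every $\eta>0$ there is a finite game that a complex program on $\cN$ wins with certainty, using singlets and Pauli measurements, and that every real program on $\cN$ wins with probability at most $\alpha(\cN)+\eta$.
\item $2^{1-\tau(\cN)}\le\alpha(\cN)\le2^{1-\tau^*(\cN)}$.
\end{enumerate}
Consequently
\[
 \varepsilon(\cN)=1-\alpha(\cN),
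\]
and the supremum over games of the ratio of the complex to the real optimal winning probability is $1/\alpha(\cN)$.
\end{theorem}

The output guarantee of \cite{GN} is the case of (a) with one common source and $f=1$.

\paragraph{Network corollaries.}
Whenever $\tau=\tau^*$, the theorem gives the optimal error in closed form; see Table~\ref{tab:values}. It also shows that exact realification needs a source common to all parties. In fact, real sources on \emph{every} set of $n-1$ parties cannot exactly simulate a complex line of singlets, although they simulate it with error $O(n^{-1/2})$ (Corollary~\ref{cor:exact}). When a common source is available, the overhead of one rebit per party cannot be reduced at any party (Theorem~\ref{thm:dim}).

\begin{table}[ht]
\centering
\caption{Exact values from Theorem~\ref{thm:main}. In a graph, each edge is a two-party source.}\label{tab:values}
\smallskip
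\begin{tabular}{@{}lcc@{}}
\toprule
Connected network & Optimal error & Supremal game ratio\\
\midrule
One common source & $0$ & $1$\\
Entanglement swapping & $1/2$ & $2$\\
Star with $m$ sources & $1-2^{1-m}$ & $2^{m-1}$\\
Bipartite graph with independence number $\beta$ & $1-2^{1-\beta}$ & $2^{\beta-1}$\\
Graph with a perfect matching & $1-2^{1-n/2}$ & $2^{n/2-1}$\\
All $k$-party sources, $k\ge2$, $k\mid n$ & $1-2^{1-n/k}$ & $2^{n/k-1}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Network programs and denotational semantics}\label{sec:model}

A \emph{network} $\cN$ is a family of subsets of $\{1,\dots,n\}$, called sources, that covers all parties. Two parties are adjacent if some source contains both, and $\cN$ is \emph{connected} if this adjacency graph is connected.

A \emph{program} on $\cN$ runs as follows. A classical random variable $\lambda$ with finite range, independent of the inputs, is given to all sources and parties. Source $s$ prepares a density matrix $\rho_s$ on $\bigotimes_{j\in s}\cH_{s,j}$. Party $j$ receives $\cH_j=\bigotimes_{s\ni j}\cH_{s,j}$ and an input $x_j$. It executes finitely many local commands and outputs $a_j$. Commands are given by Kraus operators, so they include gates, ancilla preparations and measurements, and they may depend on earlier local outcomes. Alphabets and dimensions are finite but unrestricted.

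The commands of party $j$ denote a POVM $\{M_j^{a_j}(x_j)\}_{a_j}$, and the program denotes the \emph{behavior}
\[
 p(a|x)=\E_\lambda\,\tr\Bigl[\Bigl(\bigotimes_s\rho_s\Bigr)\Bigl(\bigotimes_jM_j^{a_j}(x_j)\Bigr)\Bigr].
\]
States and commands may depend on $\lambda$. The program is \emph{real} if all of them are real matrices for every $\lambda$. This is the model of \cite{Renou,Batle}, extended to arbitrary sources.

\begin{definition}[Realification error]
With $p$ ranging over behaviors of complex programs on $\cN$ and $q$ over behaviors of real programs on $\cN$ with the same alphabets, put
\[
 \varepsilon(\cN)=\sup_p\,\inf_q\,\max_x\ \frac12\sum_a|p(a|x)-q(a|x)| .
\]
\end{definition}

The real program need not resemble the complex one. In the terminology of \cite{GN}, our lower bounds apply to strategy realification, while our upper bounds are achieved by program realification.

A \emph{game} is a distribution on inputs $x$ together with a set of winning pairs $(x,a)$. A bar denotes entrywise complex conjugation.

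\section{The phase-reference code on a network}\label{sec:code}

Let $\ket{\chi_\pm}=(\ket0\mp i\ket1)/\sqrt2$ and $\chi_\pm=\ket{\chi_\pm}\bra{\chi_\pm}$. Then
\[
 J=i\chi_+-i\chi_-,\qquad \overline{\chi_+}=\chi_- .
\]
The codewords of \cite{GN} are the real vectors defined by $\ket{\chi_\pm}^{\otimes n}=(\ket0_{P_n}\mp i\ket1_{P_n})/\sqrt2$. The projector onto $P_n$ is thus the real matrix
\[
 \Pi_n=\chi_+^{\otimes n}+\chi_-^{\otimes n}.
\]
Membership in the code means that all parties agree on the sign of $i$.

\begin{definition}[Code weight]
A \emph{tag state} on $\cN$ is a state $\sigma$ of $n$ rebits, one per party, obtained from real sources on $\cN$ by real local channels and shared randomness. Put $\alpha(\cN)=\sup_\sigma\tr(\sigma\Pi_n)$.
\end{definition}

A \emph{phase observable} is a Hermitian matrix $\Gamma$ with $\|\Gamma\|\le1$ and $\overline\Gamma=-\Gamma$. It defines effects $E^\pm=(I\pm\Gamma)/2$. For an $n$-party state $\rho$ and one phase observable per party, the probability that all outcomes agree is
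\[
 \agr(\rho,\Gamma)=\tr\Bigl[\rho\Bigl(\bigotimes_jE_j^++\bigotimes_jE_j^-\Bigr)\Bigr].
\]

\begin{lemma}[Agreement lemma]\label{lem:agr}
$\alpha(\cN)$ is the supremum of $\agr(\bigotimes_s\rho_s,\Gamma)$ over real source states and local phase observables.
\end{lemma}

\begin{proof}
Shared randomness only takes averages, so it can be omitted. A real channel $\Lambda_j$ with a rebit output gives a phase observable $\Gamma_j=\Lambda_j^*(\chi_+-\chi_-)$ with effects $\Lambda_j^*(\chi_\pm)$. Conversely, given $\Gamma_j$, the isometry
\[
 \sqrt{E_j^+}\otimes\ket{\chi_+}\ket{\chi_+}+\sqrt{E_j^-}\otimes\ket{\chi_-}\ket{\chi_-}
\]
is real, because conjugation exchanges its two terms. Keeping only the last rebit gives a real channel with $\Lambda_j^*(\chi_\pm)=E_j^\pm$. In both directions the code weight equals the agreement probability.
\end{proof}

To bound this probability we use a quantum form of Finner's inequality. Appendix~A gives a full proof, and Section~\ref{sec:related} gives its history.

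\begin{lemma}[Quantum Finner inequality]\label{lem:finner}
Let $\mu_j$ be the marginal of $\bigotimes_s\rho_s$ on $\cH_j$, let $0\le E_j\le I$ act on $\cH_j$, and let $w$ be feasible in \eqref{eq:taustar}. Then, with $0^0=1$,
\[
 \tr\Bigl[\Bigl(\bigotimes_s\rho_s\Bigr)\Bigl(\bigotimes_jE_j\Bigr)\Bigr]\le\prod_j\bigl(\tr\mu_jE_j\bigr)^{w_j}.
\]
\end{lemma}

\begin{proposition}[Covering bounds]\label{prop:cover}
$2^{1-\tau(\cN)}\le\alpha(\cN)\le2^{1-\tau^*(\cN)}$.
\end{proposition}

\begin{proof}
Choose $\tau$ sources covering the parties, and assign each party to a chosen source that contains it. A source with $k$ assigned parties sends them the real state $\Pi_k/2$. The tags then carry $\tau$ independent uniform signs, which coincide with probability $2^{1-\tau}$.

For the upper bound, use Lemma~\ref{lem:agr}. A real marginal $\mu_j$ is symmetric and a phase observable is antisymmetric. Hence $\tr\mu_j\Gamma_j=0$ and $\tr\mu_jE_j^\pm=1/2$. By Lemma~\ref{lem:finner}, each of the two terms of $\agr$ is at most $2^{-\sum_jw_j}$.
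\end{proof}

When $\tau>\tau^*$, combining several sources can do much better than choosing a cover.

\begin{proposition}[Majority tags]\label{prop:maj}
Let $\cN_{n-1}$ consist of all sets of $n-1$ parties, where $n\ge3$. Then
\[
 1-\sqrt{\frac2{\pi(n-1)}}\le\alpha(\cN_{n-1})\le2^{-1/(n-1)} .
\]
\end{proposition}

\begin{proof}
The weights $w_j=1/(n-1)$ give the upper bound. For the lower bound, let $m=2\lfloor n/2\rfloor$. Use the $m$ sources that omit parties $1,\dots,m$, each emitting $\Pi_{n-1}/2$. Each of these parties receives $m-1$ rebits. If $n$ is odd, party $n$ receives $m$ and discards one.

Let $\Gamma_j$ be the majority of the commuting observables $\chi_+-\chi_-$ on the party's $m-1$ rebits. Majority is an odd function, so $\Gamma_j$ is a phase observable. The sources carry $m$ independent uniform signs. If their sum is nonzero, its absolute value is at least $2$, and deleting any one sign leaves the majority unchanged. Disagreement therefore has probability at most $\binom m{m/2}2^{-m}\le\sqrt{2/(\pi m)}$.
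\end{proof}

\section{A source-preserving realification compiler}

Fix a tag state $\sigma$ on $\cN$. The target program prepares $\sigma$ on separate registers, independently of the data, and applies three translation rules.

\paragraph{Sources.}
A source with a real state is left unchanged. Any other source $s$ emits
\begin{equation}\label{eq:source}
 \widehat\rho_s=\tfrac12\,\rho_s\otimes\overline{\rho_s}\otimes\chi_+^{\otimes|s|}
 +\tfrac12\,\overline{\rho_s}\otimes\rho_s\otimes\chi_-^{\otimes|s|}.
\end{equation}
Each recipient gets two data registers and one flag. Conjugation exchanges the two terms, so $\widehat\rho_s$ is real.

\paragraph{Alignment.}
For each flag it receives, a party swaps the two corresponding data registers if the flag and its own tag have different signs. The projector onto equal signs is
\[
 Q=\chi_+\otimes\chi_++\chi_-\otimes\chi_-=\tfrac12(I-J\otimes J),
\]
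so the gate $Q\otimes I+(I-Q)\otimes\mathrm{SWAP}$ is real orthogonal. The party then discards the flag and the second data register.

\paragraph{Commands.}
Each Kraus operator $A$ is replaced according to \eqref{eq:rule}, which can be written
\begin{equation}\label{eq:block}
 \widehat A=A\otimes\chi_++\overline A\otimes\chi_- .
\end{equation}
This form shows that $\sum_rA_r^\dagger A_r=I$ implies $\sum_r\widehat A_r\tp\widehat A_r=I$. Thus instruments compile to real instruments. Classical control is unchanged.

\begin{theorem}[Compiler soundness]\label{thm:sound}
The target is a real program on $\cN$. If $f=\tr(\sigma\Pi_n)$, its behavior is $\widehat p=fp+(1-f)p'$ for some behavior $p'$.
\end{theorem}

\begin{proof}
All states and commands above are real, and each stays with its original source or party. For $c\in\{+,-\}^n$ put $\chi_c=\bigotimes_j\chi_{c_j}$. Every operation after the tag preparation commutes with these projectors on the tags. Hence
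\[
 \widehat p=\sum_c\tr(\sigma\chi_c)\,p_c ,
\]
where $p_c$ is the behavior obtained by starting the tags in $\chi_c$.

Suppose that all signs are $+$. In the first term of \eqref{eq:source} no recipient swaps, and in the second all recipients swap. Either way, the retained registers are in state $\rho_s$. By \eqref{eq:block} the commands act as $A$, so $p_c=p$. If all signs are $-$, the retained states are $\overline{\rho_s}$ and the commands act as $\overline A$. Probabilities are real, so again $p_c=p$. These two sign patterns have total weight $f$.
\end{proof}

\section{A Pauli program as the extremal case study}\label{sec:game}

We now construct a program from whose real simulations the phase tags can be recovered. Fix a tree $\cT$ on the parties, and put two singlets $(\ket{01}-\ket{10})/\sqrt2$ on each edge. Party $j$ holds $m_j=2\deg_\cT(j)$ qubits.

\begin{definition}[The game $G_\cT$]
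Independently for each party, the question is a uniformly random ordered pair of commuting strings in $\{I,X,Y,Z\}^{\otimes m_j}$. The answer lies in $\{\pm1\}^2$. The \emph{reference program} measures the two strings on the singlets. The parties win if their answers have nonzero probability in the reference program for those questions.
\end{definition}

The reference program wins with certainty. Each party can implement it by a Clifford circuit followed by a computational-basis measurement, so it lies in the pure-state language of \cite{GN}.

\subsection{Recovering the tags}

\begin{lemma}[Tag extraction]\label{lem:extract}
There are a constant $C=C(\cT)$ and a rule assigning to any family of real POVMs for party $j$ in $G_\cT$ a phase observable $\Gamma_j$ on the same space, depending only on that family, with the following property. If these POVMs lose with probability $\delta$ on an arbitrary $n$-party state $\rho$, then
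\[
 \agr(\rho,\Gamma)\ge1-C\sqrt\delta .
\]
\end{lemma}

\begin{proof}
\emph{Setup.}
Let $W_jv=v\otimes\ket0$, with a four-dimensional ancilla. For each question, extend the isometry $v\otimes\ket0\mapsto\sum_b\sqrt{M^b}\,v\otimes\ket b$ to a real orthogonal matrix. Conjugating the basis measurement of the ancilla by this matrix gives a real projective measurement whose compression by $W_j$ is the given POVM. Each question now has two commuting real symmetric involutions, one for each answer bit. Let $\psi$ purify the enlarged state.

For a nonidentity string $P$ held by one party, let $[P]$ be that party's first involution for the question $(P,I)$, and put $[-P]=-[P]$. Write $A\approx B$ if $\|(A-B)\psi\|=O(\sqrt\delta)$, with a constant depending only on $\cT$. Such relations can be chained a bounded number of times and multiplied on the left by contractions.

Suppose that, for some questions, a product of answer bits has a fixed value $\pm1$ in the reference program. The corresponding product $O$ of involutions then satisfies $O\approx\pm I$. Indeed, $\|(O\mp I)\psi\|^2$ is four times the probability of violating this constraint on those questions. That probability is at most $\delta$ times the number of question tuples.

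\emph{Step 1: one edge.}
Write $u'$ for the singlet partner of a qubit $u$. Let $u,v$ be the two qubits of party $j$ on one edge. For a string $P$ on $u,v$, let $P^\sharp$ be the same string on $u',v'$, multiplied by $-1$ for each nonidentity factor. The operators $P$ and $P^\sharp$ act identically on the singlets, so
\begin{equation}\label{eq:mirror}
 [P]\approx[P^\sharp].
\end{equation}
It follows that a relation $A\approx B$ between contractions of party $j$ can also be multiplied on the right by $[P]$:
\[
 A[P]\approx A[P^\sharp]=[P^\sharp]A\approx[P^\sharp]B=B[P^\sharp]\approx B[P].
\]

Let $P,Q$ be distinct commuting nonidentity strings on $u,v$, and ask the other endpoint for the same pair on $u',v'$. After absorbing signs, its two commuting involutions $B,B'$ satisfy $[P]\approx B$, $[Q]\approx B'$ and $[PQ]\approx BB'$. Therefore $[P][Q]\approx B'[P]\approx B'B$, and by symmetry
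\begin{equation}\label{eq:mult}
 [P][Q]\approx[PQ]\approx[Q][P].
\end{equation}
Now take distinct $P,Q\in\{X,Y,Z\}$. The strings $P_vP_u$ and $Q_vQ_u$ commute, as do $P_vQ_u$ and $Q_vP_u$. Repeated use of \eqref{eq:mult} gives
\[
 [P_v][P_u][Q_v][Q_u]\approx[P_vP_uQ_vQ_u]=-[P_vQ_uQ_vP_u]\approx-[P_v][Q_u][Q_v][P_u].
\]
Commute the two middle factors on each side and cancel $[P_v][Q_v]$ on the left. This leaves
\begin{equation}\label{eq:anti}
 [P_u][Q_u]\approx-[Q_u][P_u].
\end{equation}

For every qubit $u$, define the real orthogonal matrix $K_u=[X_u][Y_u][Z_u]$. It plays the role of $XYZ=i$. Reversing its three factors with \eqref{eq:anti} gives $K_u\tp\approx-K_u$. Moving them to the partner one at a time with \eqref{eq:mirror} gives $K_u\approx-[Z_{u'}][Y_{u'}][X_{u'}]=-K_{u'}\tp$. Thus
\begin{equation}\label{eq:K}
 K_u\tp\approx-K_u,\qquad K_u^2\approx-I,\qquad K_u\approx K_{u'} .
\end{equation}

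\emph{Step 2: one vertex.}
Let $u,v$ belong to party $j$ and lie on different edges. Their partners belong to two different parties. Let $B,B'$ be the involutions of party $j$ for the question $(X_uX_v,Z_uZ_v)$. The product of these strings is $-Y_uY_v$, so the reference program imposes
\[
 [X_{u'}][X_{v'}]\approx B,\qquad[Y_{u'}][Y_{v'}]\approx-BB',\qquad[Z_{u'}][Z_{v'}]\approx B'.
\]
The product of the three left-hand sides is $K_{u'}K_{v'}$. Hence $K_{u'}K_{v'}\approx B'(-BB')B=-I$. Multiplying by $K_{u'}\tp$ and using \eqref{eq:K} gives $K_{v'}\approx K_{u'}$, and so $K_v\approx K_u$.

\emph{Step 3: the tree.}
Mark one singlet on each edge, and let $K_j$ be $K_u$ for one fixed marked qubit $u$ of party $j$. Since $\cT$ is connected, Steps 1 and 2 give $K_j\approx K_k$ for all $j,k$. Put
\[
 \Gamma_j'=\frac{K_j-K_j\tp}{2i},\qquad\Gamma_j=W_j\tp\Gamma_j'W_j .
\]
Both are phase observables and depend only on the measurements of party $j$. We have $\Gamma_j'\approx-iK_j$, so for $j\ne k$,
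\[
 \Gamma_j'\Gamma_k'\approx-iK_k\Gamma_j'\approx-K_kK_j\approx-K_k^2\approx I .
\]
The outcomes of $\Gamma_j$ and $\Gamma_k$ on $\rho$ differ with probability $(1-\bra\psi\Gamma_j'\Gamma_k'\ket\psi)/2=O(\sqrt\delta)$. A union bound finishes the proof.
\end{proof}

\subsection{One rebit per party is necessary}

\begin{theorem}[Minimal local overhead]\label{thm:dim}
Suppose that real POVMs on an arbitrary real $n$-party state win $G_\cT$ with certainty. Then the share of every party $j$ has dimension at least $2^{m_j+1}$, twice its dimension in the reference program.
\end{theorem}

\begin{proof}
Take $\delta=0$ in the preceding proof, so that all relations hold exactly on $\psi$. Let $S$ be the support of party $j$'s marginal of $\psi$. It has a real basis, and its dimension is at most that of the original share. It is spanned by the vectors $(I\otimes\bra\phi)\psi$, with $\phi$ ranging over vectors of the remaining systems.

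By \eqref{eq:mirror}, $S$ is invariant under each $[P_u]$ of party $j$. Moreover, an identity $A\psi=B\psi$ between operators of party $j$ implies $A=B$ on $S$. Thus $[X_u],[Y_u],[Z_u]$ anticommute on $S$. Operators for different qubits commute on $S$. For qubits on the same edge this is \eqref{eq:mult}; for different edges it follows by moving both operators to the partners, which belong to different parties.

Work in the real part of $S$. The $2^{m_j}$ joint eigenspaces of the $[Z_u]$ are permuted transitively by products of the $[X_u]$, so they have a common dimension $r\ge1$. A fixed $K_u$ commutes with every $[Z_v]$. It therefore acts on each eigenspace as a real matrix with square $-I$, which forces $r$ to be even.
\end{proof}

Rule \eqref{eq:rule} with tags in $P_n$ attains this bound at all parties simultaneously.

\section{Repetition and exact optimality}

Lemma~\ref{lem:extract} is informative only for programs that almost always win. Repetition removes this limitation. In the game $G_\cT^R$, the parties receive the questions of $R$ independent copies at once and must win all copies. The network is unchanged, and each party may measure all its systems jointly.

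We use the following estimate, proved in Appendix~B.

\begin{lemma}[Square-root estimate]\label{lem:sqrt}
Let $B\ge0$ be a fixed matrix and $A\ge0$ a random matrix with finite range. If $\gamma>0$ and $\E\|(A-B)v\|^2\le\gamma^2\|v\|^2$ for all $v$, then $\E\|(\sqrt A-\sqrt B)v\|^2\le2\gamma\|v\|^2$ for all $v$.
\end{lemma}

\begin{theorem}[Repetition bound]\label{thm:rep}
Let $\cN$ be any network and $\cT$ any tree on the same $n$ parties. If $D\ge1$ is an integer and $R\ge D(nD2^D)^4$, then every real program on $\cN$ wins $G_\cT^R$ with probability at most
\[
 \alpha(\cN)+C(\cT)\sqrt{2/D}.
\]
\end{theorem}

\begin{proof}
Fix the best value of the shared randomness, and let $\psi$ purify $\rho=\bigotimes_s\rho_s$.

\emph{Step 1: selecting a copy.}
Take $D$ disjoint blocks of $L=(nD2^D)^4$ copies. Independently choose a uniform index $\ell_t$ in each block $t$. Let $q_t$ be the probability that copies $\ell_1,\dots,\ell_t$ are all won, with $q_0=1$. Fix $t\in\{1,\dots,D\}$ such that $q_{t-1}-q_t\le1/D$. The probability of winning all copies is at most $q_{t-1}$, so it suffices to bound that number.

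Let $h$ consist of $\ell_1,\dots,\ell_{t-1}$ and all questions in those copies, and let $a=(a_j)_j$ be the answers in them. The event $\mathcal W$ that those copies are won is determined by $(h,a)$. Write $\ell=\ell_t$, and let $x$ and $b$ be the questions and answers in copy $\ell$.

Sum party $j$'s effects over its other answers and average over its other questions. This gives a real POVM $M_j^{a_j,b_j}(h,\ell,x_j)$. Questions are independent between parties, so the tensor product of these POVMs gives the true law of $(a,b)$ conditional on $(h,\ell,x)$. Define
\[
 A_j^{a_j}=\sum_{b_j}M_j^{a_j,b_j},\qquad B_j^{a_j}=\E_{x_j}A_j^{a_j}.
\]
The first depends on $(h,\ell,x_j)$. The second depends only on $h$.

\emph{Step 2: the earlier answers barely depend on the new question.}
Fix $j$, $h$ and $a_j$. Let $F(y)$ be the effect for the answer $a_j$ when party $j$'s questions outside $h$ are $y$. Then $A_j^{a_j}=\E[F\mid y_\ell=x_j]$ and $B_j^{a_j}=\E F$.

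For a vector $v$ of the whole system, $(\E[F\mid y_\ell]-\E F)v$ is the $L^2$ projection of $F(y)v$ onto the mean-zero functions of $y_\ell$. These subspaces are orthogonal for different $\ell$. Since $\|F\|\le1$, Bessel's inequality gives
\[
 \E_{\ell,x_j}\|(A_j^{a_j}-B_j^{a_j})v\|^2\le\|v\|^2/L .
\]
Consider the local isometries
\[
 V_j=\sum_{a_j}\sqrt{A_j^{a_j}}\otimes\ket{a_j},\qquad U_j=\sum_{a_j}\sqrt{B_j^{a_j}}\otimes\ket{a_j}.
\]
There are at most $4^{D-1}$ values of $a_j$, so Lemma~\ref{lem:sqrt} gives $\E\|(V_j-U_j)\psi\|^2\le4^DL^{-1/2}$. Replacing the isometries one party at a time yields
\begin{equation}\label{eq:hybrid}
 \E\,\Bigl\|\Bigl(\bigotimes_jV_j-\bigotimes_jU_j\Bigr)\psi\Bigr\|\le n2^DL^{-1/4}=\frac1D .
\end{equation}

\emph{Step 3: a sequential experiment.}
There is a real POVM $\{N_j^{b_j}\}_{b_j}$, depending on $(h,\ell,a_j,x_j)$, such that
\[
 M_j^{a_j,b_j}=\sqrt{A_j^{a_j}}\,N_j^{b_j}\sqrt{A_j^{a_j}} .
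\]
To obtain it, multiply $M_j^{a_j,b_j}$ on both sides by the inverse square root of $A_j^{a_j}$ on its support, and add the kernel projector to one outcome. The original experiment is therefore equivalent to applying $V_j$, reading $a_j$, and measuring $N_j$.

Define a new experiment by using $U_j$ in place of $V_j$. The trace distance between two pure states is at most the norm distance between their vectors. By \eqref{eq:hybrid}, every event changes in probability by at most $1/D$. The law of $(h,a)$ does not change at all, since in both experiments it is given by the effects $\bigotimes_jB_j^{a_j}$. In the new experiment, therefore,
\begin{equation}\label{eq:new}
 \Pr[\mathcal W]=q_{t-1},\qquad\Pr[\mathcal W\text{ and copy }\ell\text{ is lost}]\le2/D .
\end{equation}

\emph{Step 4: extracting tags.}
Condition the new experiment on $(h,\ell,a)$. The parties hold a state $\rho_{h,a}$ that does not depend on $x$, and $x$ is still uniform. They are thus playing one copy of $G_\cT$, with some losing probability $\delta(h,\ell,a)$. Lemma~\ref{lem:extract} supplies phase observables $\Gamma_j(h,\ell,a_j)$. Each depends only on the party's own POVMs, and hence not on the answers of the other parties. Consequently
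\[
 \widetilde\Gamma_j(h,\ell)=\sum_{a_j}\sqrt{B_j^{a_j}}\;\Gamma_j(h,\ell,a_j)\sqrt{B_j^{a_j}}
\]
is a phase observable on $\cH_j$, and
\[
 \agr\bigl(\rho,\widetilde\Gamma(h,\ell)\bigr)=\E_{a\mid h}\agr\bigl(\rho_{h,a},\Gamma(h,\ell,a)\bigr).
\]
The left side refers to the original product of real sources, so it is at most $\alpha(\cN)$ by Lemma~\ref{lem:agr}. Average over $(h,\ell)$ and drop the nonnegative terms outside $\mathcal W$. Lemma~\ref{lem:extract}, Jensen's inequality and \eqref{eq:new} give
\[
 \alpha(\cN)\ge\E\bigl[\mathbf 1_{\mathcal W}(1-C\sqrt\delta)\bigr]
 \ge q_{t-1}-C\sqrt{\E[\mathbf 1_{\mathcal W}\,\delta]}\ge q_{t-1}-C\sqrt{2/D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Theorem~\ref{thm:sound}, and part (c) is Proposition~\ref{prop:cover}. For (b), let $\cT$ be a spanning tree of the adjacency graph of $\cN$. Then $R$ copies of the reference program form a complex program on $\cN$ that always wins $G_\cT^R$. Apply Theorem~\ref{thm:rep} with $D\ge2C^2/\eta^2$.

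By (a), every complex behavior is within distance $1-f$ of a real one, and $f$ can approach $\alpha$. Hence $\varepsilon\le1-\alpha$. A real behavior within distance $d$ of the perfect behavior in (b) wins with probability at least $1-d$, so $d\ge1-\alpha-\eta$. Hence $\varepsilon\ge1-\alpha$. Likewise, (a) bounds every game ratio by $1/\alpha$, and the games in (b) approach this value.
\end{proof}

In each row of Table~\ref{tab:values}, a cover matches a feasible weight vector. For a bipartite graph, K\H onig's theorem gives an edge cover of size $\beta$, and the indicator of a maximum independent set is feasible. This includes stars, and entanglement swapping is the star with $m=2$. In the last two rows, use a partition into sources and the constant weights $1/2$ and $1/k$.

\begin{corollary}[Exact realification needs a common source]\label{cor:exact}
On a connected network, every complex program has an exact real simulation if and only if one source reaches all parties. Otherwise $\varepsilon(\cN)\ge1-2^{-1/(n-1)}$. Moreover, for $n\ge3$ and any tree $\cT$, no real program on $\cN_{n-1}$ wins $G_\cT$ with certainty, although $\varepsilon(\cN_{n-1})\le\sqrt{2/(\pi(n-1))}$.
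\end{corollary}

\begin{proof}
A common source can emit $\Pi_n/2$, which gives $f=1$. Without one, the weights $1/(n-1)$ are feasible, so $\alpha\le2^{-1/(n-1)}$. A perfect real program for $G_\cT$ on $\cN_{n-1}$ would give $\alpha(\cN_{n-1})=1$ by Lemmas~\ref{lem:extract} and~\ref{lem:agr}, which is impossible. The last bound follows from Proposition~\ref{prop:maj}.
\end{proof}

\section{Guarantees, overhead, and claim boundaries}

\subsection{What the compiler guarantees}
The compiler keeps the sources, the owner of each command and the classical control flow, and it adds no communication. It covers mixed states and adaptive local instruments. One tag state serves all programs on the network. When $\tau=\tau^*$, the explicit tag state of Proposition~\ref{prop:cover} attains the optimal worst-case error.

If the source states are real, the run-time overhead is one rebit per party. A non-real source sends two data registers and a flag to each recipient, and the extra registers are discarded before the first command.

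\subsection{What is not proved}
The identity $\varepsilon=1-\alpha$ holds for every connected network, but we evaluate $\alpha$ in closed form only when $\tau=\tau^*$. For the triangle, for example, we obtain $1/2\le\alpha\le1/\sqrt2$. The games that approach the optimum have very large alphabets and are not proposed as experiments.

\subsection{Scope of the lower bounds}
Independent real sources are modeled by tensor products of real states, mixed by shared classical randomness. Formulations that adopt a different notion of independence, such as \cite{HW}, fall outside this model. So do programs with run-time communication.

\section{Related work and novelty boundary}\label{sec:related}

\paragraph{Real simulation.}
The phase code and rule \eqref{eq:rule} come from \cite{MMG}, and their compiler presentation from \cite{GN}. Weilenmann, Gisin and Sekatski showed that any network can be simulated if its sources share the code state beforehand, and that this resource is necessary for the entanglement-swapping test of \cite{Renou}; see \cite{WGS}. Y\=\i ng et al.\ relate the real--complex gap to a missing reference frame and give necessary conditions for a causal structure to exhibit it \cite{Ying}. Kam attaches a frame to each source, as \eqref{eq:source} does, in a theory with restricted effects \cite{Kam}.

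\paragraph{Quantitative separations.}
Sarkar et al.\ obtained a ratio of at least $m-1$ on the $m$-source star, conditional on a self-test \cite{Sarkar}. The closest work is that of Batle et al.\ \cite{Batle}, who study scores linear in the product of binary outer outcomes. For that class they prove that the supremal two-source ratio is $\pi/2$. On the $m$-source star they prove the upper bound $(\pi/2)^{m-1}$ and construct tests with growth rate $(3/2)^{m/4}$.

Our ratios $2$ and $2^{m-1}$ concern winning probabilities with arbitrary output alphabets. This is a different class of scores, so there is no conflict with their upper bounds. Our ratios are exact for every $m$, have complex value $1$, and involve no subtraction of a constant. They also determine the worst-case distance of a complex behavior from the set of real ones.

\paragraph{Proof techniques.}
Step 1 of Lemma~\ref{lem:extract} is the Mermin--Peres magic-square argument in the robust form familiar from self-testing \cite{Wu}. Self-testing up to conjugation is due to McKague and Mosca \cite{MM}, and Bell measurements are used to align conjugations in \cite{Bowles}. Conditioning on a few copies and approximating a parallel strategy by a sequential one follow the approach of Feige and Kilian \cite{FK} and Kempe and Vidick \cite{KV}.

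Finner proved the classical form of Lemma~\ref{lem:finner} \cite{Finner}. Renou et al.\ proved it for bipartite quantum sources \cite{RenouFinner}, and a version for general quantum networks appears in Luo \cite{Luo}. Our proof does not rely on these. Isometries of the kind used in it appear in the work of Lin, Kim and Hsieh \cite{LKH}.

\paragraph{Claimed contribution.}
To our knowledge, the new results are the identity $\varepsilon=1-\alpha$ with its matching compiler, the covering bounds and exact values for the realification error, and the classification in Corollary~\ref{cor:exact}. Theorem~\ref{thm:dim} answers the minimality question of \cite{GN} by standard self-testing methods.

\section{Conclusions and next steps}

On a connected network, the worst-case error of real simulation equals the least probability that the parties disagree about the sign of $i$. If they agree, phase tags simulate every program. Conversely, any real strategy for the repeated Pauli game can be converted locally into tags that agree almost as often as the strategy wins.

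Three problems remain. The first is to evaluate $\alpha$ when $\tau>\tau^*$, beginning with the triangle. The second is to close the gap between the orders $1/n$ and $1/\sqrt n$ for $\varepsilon(\cN_{n-1})$. The third is to find small games that come close to the optimal ratio.

\section*{Appendix A. Proof of the quantum Finner inequality}

By continuity, we may assume that all $\rho_s$ and $E_j$ are positive definite, and then that all $w_j>0$. Every party lies in a source, so $w_j\le1$. Number the sources $1,\dots,m$ and put $\cH_{s,j}=\C$ when $j\notin s$. Let $\psi_s$ purify $\rho_s$ using a reference system held by no party, and let $\mu_{s,j}$ be its marginal on $\cH_{s,j}$. Then $\mu_j=\bigotimes_s\mu_{s,j}$. Define
\[
 F_j=\mu_j^{w_j/2}E_j\,\mu_j^{w_j/2},\qquad c_j=\tr F_j^{1/w_j},\qquad\theta_j=F_j^{1/w_j}/c_j .
\]
The Araki--Lieb--Thirring inequality \cite{Araki} states that $\tr(B^{1/2}AB^{1/2})^r\le\tr(B^{r/2}A^rB^{r/2})$ for $A,B\ge0$ and $r\ge1$. It gives
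\begin{equation}\label{eq:alt}
 c_j\le\tr\mu_jE_j^{1/w_j}\le\tr\mu_jE_j .
\end{equation}

Let $\theta_{j,s}$ be the marginal of the state $\theta_j$ on $\cH_{1,j}\otimes\dots\otimes\cH_{s,j}$, with $\theta_{j,0}=1$. For complex $z=(z_j)_{j\in s}$, define a map from the space of the first $s-1$ purified sources to that of the first $s$ by
\[
 T_s(z)\phi=\Bigl[\bigotimes_{j\in s}\theta_{j,s}^{z_j/2}\,(\theta_{j,s-1}\otimes\mu_{s,j})^{-z_j/2}\Bigr](\phi\otimes\psi_s).
\]
If $\operatorname{Re}z=0$, all factors in the bracket are unitary, so $T_s(z)$ is an isometry. If $\operatorname{Re}z$ is the unit vector $e_j$, all factors except the $j$th are unitary. The expectation in $\psi_s$ is then a partial trace against $\mu_{s,j}$, which cancels the two powers of $\mu_{s,j}$ because $z_j+\bar z_j=2$. Hence
\[
 T_s(z)^\dagger T_s(z)=\theta_{j,s-1}^{-\bar z_j/2}\,\bigl(\tr_{\cH_{s,j}}\theta_{j,s}\bigr)\,\theta_{j,s-1}^{-z_j/2}=I .
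\]

For real $x$, put $g(x)=\sup_y\|T_s(x+iy)\|$, with $y$ real. Imaginary powers are unitary, so $g$ is bounded on compact sets. The three-lines theorem, applied to $\zeta\mapsto T_s((1-\zeta)x+\zeta x'+iy)$, gives
\[
 g((1-t)x+tx')\le g(x)^{1-t}g(x')^t\qquad(0\le t\le1).
\]
The set $\{g\le1\}$ is therefore convex. It contains $0$ and every $e_j$, so it contains $(w_j)_{j\in s}$. Thus each $T_s(w)$ is a contraction.

When these maps are composed, the intermediate powers of $\theta_{j,s}$ cancel; note that $\theta_{j,s}=\theta_{j,s-1}$ for $j\notin s$. We obtain
\[
 T_m(w)\cdots T_1(w)\,1=\Bigl(\bigotimes_j\theta_j^{w_j/2}\mu_j^{-w_j/2}\Bigr)\bigotimes_s\psi_s .
\]
This vector has norm at most one. Since $\mu_j^{-w_j/2}\theta_j^{w_j}\mu_j^{-w_j/2}=c_j^{-w_j}E_j$, its squared norm is
\[
 \Bigl(\prod_jc_j^{-w_j}\Bigr)\tr\Bigl[\Bigl(\bigotimes_s\rho_s\Bigr)\Bigl(\bigotimes_jE_j\Bigr)\Bigr].
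\]
Together with \eqref{eq:alt}, this proves Lemma~\ref{lem:finner}.\qed

\section*{Appendix B. Proof of the square-root estimate}

The scalar identity $\sqrt a=\pi^{-1}\int_0^\infty t^{-1/2}\,a(t+a)^{-1}\,dt$ gives $\sqrt A-\sqrt B=\pi^{-1}\int_0^\infty t^{-1/2}\Delta_t\,dt$, where
\[
 \Delta_t=A(t+A)^{-1}-B(t+B)^{-1}=t(t+A)^{-1}(A-B)(t+B)^{-1}.
\]
The first expression is a difference of two matrices between $0$ and $I$, so $\|\Delta_t\|\le1$. In the second, $t(t+A)^{-1}$ is a contraction and $(t+B)^{-1}v$ is a fixed vector of norm at most $\|v\|/t$. The hypothesis therefore gives $(\E\|\Delta_tv\|^2)^{1/2}\le\gamma\|v\|/t$. By Minkowski's inequality,
\[
 \bigl(\E\|(\sqrt A-\sqrt B)v\|^2\bigr)^{1/2}
 \le\frac{\|v\|}\pi\Bigl(\int_0^\gamma t^{-1/2}dt+\gamma\int_\gamma^\infty t^{-3/2}dt\Bigr)=\frac4\pi\sqrt\gamma\,\|v\| .
\]
Since $16/\pi^2<2$, Lemma~\ref{lem:sqrt} follows.\qed

\begin{thebibliography}{99}\small
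\bibitem{MMG} M. McKague, M. Mosca and N. Gisin, Simulating quantum systems using real Hilbert spaces, Phys. Rev. Lett. 102, 020505 (2009).
\bibitem{GN} D.-A. German and T. Newton, Distributed phase tags: a locality-preserving realification compiler for misty-state quantum programs, arXiv:2610.25703.
\bibitem{Renou} M.-O. Renou et al., Quantum theory based on real numbers can be experimentally falsified, Nature 600, 625 (2021).
\bibitem{Sarkar} S. Sarkar, D. Trillo, M.-O. Renou and R. Augusiak, Gap between quantum theory based on real and complex numbers is arbitrarily large, arXiv:2503.09724.
\bibitem{Batle} J. Batle, T. Bia{\l}ecki, T. Rybotycki, J. Tworzyd{\l}o and A. Bednorz, Tight and unbounded separations between real and complex quantum networks, arXiv:2612.48015.
\bibitem{HW} T. Hoffreumon and M. P. Woods, Quantum theory based on real numbers cannot be experimentally falsified, arXiv:2603.19208.
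\bibitem{WGS} M. Weilenmann, N. Gisin and P. Sekatski, Partial independence suffices to rule out real quantum theory experimentally, arXiv:2502.20102.
\bibitem{Ying} Y. Y\=\i ng et al., On whether quantum theory needs complex numbers: the foil theories perspective, arXiv:2506.08091.
\bibitem{Kam} C.-F. Kam, Restricting the effects hides a nonphysical symmetry from every causal structure, arXiv:2609.05322.
\bibitem{Wu} X. Wu, J.-D. Bancal, M. McKague and V. Scarani, Device-independent parallel self-testing of two singlets, Phys. Rev. A 93, 062121 (2016).
\bibitem{MM} M. McKague and M. Mosca, Generalized self-testing and the security of the 6-state protocol, Proc. TQC 2010.
\bibitem{Bowles} J. Bowles, I. \v Supi\'c, D. Cavalcanti and A. Ac\'in, Self-testing of Pauli observables for device-independent entanglement certification, Phys. Rev. A 98, 042336 (2018).
\bibitem{FK} U. Feige and J. Kilian, Two-prover protocols---low error at affordable rates, SIAM J. Comput. 30, 324 (2000).
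\bibitem{KV} J. Kempe and T. Vidick, Parallel repetition of entangled games, Proc. STOC 2011.
\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, Ann. Probab. 20, 1893 (1992).
\bibitem{RenouFinner} M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin and N. Brunner, Limits on correlations in networks for quantum and no-signaling resources, arXiv:1901.08287.
\bibitem{Luo} M.-X. Luo, Network configuration theory for all networks, arXiv:2107.05846.
\bibitem{LKH} T.-C. Lin, I. H. Kim and M.-H. Hsieh, A new operator extension of strong subadditivity of quantum entropy, Lett. Math. Phys. 113 (2023).
\bibitem{Araki} H. Araki, On an inequality of Lieb and Thirring, Lett. Math. Phys. 19, 167 (1990).
\end{thebibliography}

\end{document}
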